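\documentclass[leqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{Cohen--Macaulay Galois Covers of Algebraic Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every complex algebraic orbifold with quasi-projective underlying variety has a finite flat Galois cover by a Gorenstein variety. In dimension at most eight the cover can also be taken to be normal. Thus the Cohen--Macaulay global cover which Mumford assumed in his theory of $Q$-varieties always exists up to dimension eight, and it exists in all dimensions if normality is not required. It was previously known to exist in general only up to dimension two.
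\end{abstract}

\maketitle

\section{Introduction}

An algebraic orbifold is built from quotients of smooth varieties by finite groups, and the group changes from one chart to the next. It is much easier to work with one variety carrying an action of one finite group. Mumford \cite{Mu} passed from the first setting to the second by taking a \emph{global cover} of the underlying variety $X$: the normalization $U$ of $X$ in a Galois extension which contains the function fields of the charts. If $\Gamma$ is the Galois group, then $X=U/\Gamma$, and sheaves on the orbifold pull back to $\Gamma$-equivariant sheaves on $U$.

This comparison works well only when $U$ is flat over the charts, or equivalently, when $U$ is Cohen--Macaulay. Mumford made this a hypothesis, and verified it for the moduli space of stable curves. It is automatic for surfaces, since normal surfaces are Cohen--Macaulay. Later authors have relied on this fact, and have used the theory only in codimension two; see \cite[Section 3]{GKPT}, \cite[Section 2]{GT} and \cite{LT}. As far as we know, the existence of a Cohen--Macaulay global cover for a general orbifold has been open in every dimension from three on.

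The goal of this paper is to construct such covers. We prove that every quasi-projective orbifold has a finite Galois cover which is a Gorenstein variety, and hence is flat over the orbifold. In dimension at most eight, we obtain a cover which is normal as well, so that Mumford's hypothesis holds exactly as he stated it. In dimension nine or more, our flat cover need not be normal. We do not settle whether normality and flatness can be achieved together in those dimensions.

The closest earlier result is due to Kresch and Vistoli \cite{KV}, who showed that every quasi-projective orbifold has a finite flat cover by a smooth variety. Their cover carries no group action, and flatness is not preserved by the usual ways of forming a Galois closure; see \cite{BS} for the functorial one. Covers which are both flat and Galois have been found for special orbifolds. Looijenga \cite{Lo} constructed smooth ones for the moduli of stable curves. Geraschenko and Satriano \cite{GS} constructed smooth ones for quotients of smooth varieties by tori, in response to Fulton's question of which varieties are quotients of smooth varieties by finite groups. Our results apply to all quasi-projective orbifolds, but make no claim of smoothness.

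We start from the construction of \cite{KV}, and repair its Galois closure in two ways. For the first, we observe that in dimension at most eight the fibres of a general cover embed in the affine plane. Haiman's theorem on the isospectral Hilbert scheme \cite{Ha} then shows that the Galois closure is flat. (Maps to the Hilbert scheme of the plane were used by Chen and Ng\^o \cite{CN} for a related purpose, to obtain Cohen--Macaulay spectral covers.) For the second, we replace the algebra of the Galois closure by a locally free subalgebra which agrees with it near one chosen point. The result is flat, but it removes the isotropy only near that point. We then combine finitely many such covers by taking their fibre product, on which the product of the Galois groups acts.

Section \ref{S:back} recalls the definitions and the two theorems which we quote in full. Section \ref{S:results} states our results, and Section \ref{S:sheaves} records what they give for sheaves. The remaining sections contain the proofs. Section \ref{S:generic} studies general covers, Section \ref{S:normal} treats the normal Galois cover, and Section \ref{S:flat} constructs the flat one.

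\section{Background: Orbifolds and Galois Covers}\label{S:back}

We work over $\C$. Varieties are reduced and irreducible, and points are closed points. A set of negative dimension is empty.

\subsection{Orbifolds}

\begin{defn}
An {\em orbifold} is a smooth, separated, irreducible Deligne--Mumford stack $\X$ of finite type with trivial generic stabilizer. It is {\em quasi-projective} if its coarse moduli space $X$ is a quasi-projective variety.
\end{defn}

Every variety with quotient singularities is the coarse space of an orbifold \cite[Proposition 2.8]{Vi}. From now on, $\X$ is a quasi-projective orbifold of dimension $n\geq 1$, with coarse space map $\pi\colon\X\to X$. We fix a very ample line bundle $L$ on $X$, and use the same letter for its pullback to $\X$.

We write $G_x$ for the stabilizer of a point $x$. These groups have bounded order, and they are trivial on a dense open set $X_0\subseteq X$, over which $\pi$ is an isomorphism. The fibre $F|_x$ of a coherent sheaf $F$ on $\X$ is a representation of $G_x$, and $L|_x$ is the trivial representation. Invariant vectors in the fibres come from global sections, in the following sense.

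\begin{lem}\label{L:sections}
Let $F$ be a coherent sheaf on $\X$. For all large $k$, there is a finite dimensional subspace of $H^0(\X,F\otimes L^k)$ which maps onto $\big((F\otimes L^k)|_x\big)^{G_x}$ for every point $x$.
\end{lem}

\begin{proof}
The functor $\pi_*$ is exact and preserves coherence. Applying it to the restriction of $F$ to the residual gerbe at $x$ gives a surjection $\pi_*F\to (F|_x)^{G_x}$. For large $k$, the sheaf $\pi_*F\otimes L^k$ is generated by finitely many global sections.
\end{proof}

\subsection{Galois Covers}

A coherent $\cO_\X$-algebra $\A$ has a relative spectrum $\Spec\A$, which is a stack finite over $\X$. We are interested in the case where this stack has no isotropy.

\begin{defn}
A {\em Galois cover} of $\X$ with group $\Gamma$ is a morphism
$$q\colon U=\Spec\A\to\X,$$
where $\A$ is a coherent $\cO_\X$-algebra with a faithful action of the finite group $\Gamma$, such that $\A^\Gamma=\cO_\X$ and $U$ is a variety.
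\end{defn}

For such a cover, $U$ is finite over $X$ and $U/\Gamma=X$. In particular $U$ is quasi-projective. Since $\X$ is smooth, $U$ is Cohen--Macaulay if and only if $q$ is flat. A flat cover is Gorenstein if and only if its fibres are.

\begin{rmk}\label{R:mumford}
A normal Galois cover is a global cover in the sense of \cite{Mu}, for a suitable atlas of $\X$. Indeed, let $u\in U$ lie over $x$, and present $\X$ \'etale locally as $[V/G_x]$. The group $\Gamma\times G_x$ acts on $U\times_\X V$. The quotient by $\Gamma$ is $V$, and the quotient by the free action of $G_x$ is \'etale over $U$. It follows that the stabilizer $\Gamma_u$ maps onto $G_x$, and that the invariants of the kernel $H$ in the complete local ring of $U$ at $u$ form the complete local ring of $V$. So an open subset of $U/H$ is a chart at $x$.
\end{rmk}

\subsection{Two Results on Symmetric Groups}

Let $\Hilb^d$ be the Hilbert scheme of $d$ points in $\bA^2$, which is a smooth variety \cite{Fo}. The {\em isospectral Hilbert scheme} $I_d\subseteq\Hilb^d\times(\bA^2)^d$ is the reduced subscheme of pairs consisting of a subscheme and an ordering of its points, counted with multiplicity.

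\begin{thm}[Haiman \cite{Ha}]\label{T:haiman}
The scheme $I_d$ is normal, Cohen--Macaulay and Gorenstein.
\end{thm}

Consequently the finite map $I_d\to\Hilb^d$ is flat with Gorenstein fibres. Over the locus of reduced subschemes, it is the $S_d$-torsor of orderings.

We write $S^\lambda$ for the irreducible representation of $S_d$ attached to a partition $\lambda$. These representations are self-dual. For $d\geq5$, all of them except the trivial and sign representations have dimension at least $d-1$.

\begin{thm}[Fomin--Lulov \cite{FL}]\label{T:FL}
Let $d=km$, and let $\sigma\in S_d$ be a product of $m$ disjoint cycles of length $k$. Then every irreducible character $\chi$ of $S_d$ satisfies
$$|\chi(\sigma)|\leq\frac{m!\,k^m}{(d!)^{1/k}}\;\chi(1)^{1/k}.$$
\end{thm}

\section{Statement of Results: Flat Galois Covers}\label{S:results}

Our first result holds in all dimensions.

\begin{thm}\label{T:main}
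Every quasi-projective orbifold has a flat Galois cover by a Gorenstein variety.
\end{thm}

The second gives normality, at the cost of a subset of codimension nine.

\begin{thm}\label{T:normal}
Every quasi-projective orbifold of dimension $n$ has a normal Galois cover which is flat and Gorenstein outside a closed subset of $X$ of dimension at most $n-9$.
\end{thm}

\begin{cor}
Every quasi-projective orbifold of dimension at most eight has a Cohen--Macaulay global cover in the sense of Mumford, for a suitable atlas. In particular, this holds for every quasi-projective variety with quotient singularities of dimension at most eight.
\end{cor}

\begin{proof}
Combine Theorem \ref{T:normal} with Remark \ref{R:mumford}.
\end{proof}

Both theorems start from a cover which is not Galois. The following is the theorem of Kresch and Vistoli, with additional control over the fibres. By the fibre over $y\in X$ we mean the base change along a lift $\Spec\C\to\X$ of $y$.

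\begin{prop}\label{P:generic}
Let $x\in X$ be a point, let $T\subsetneq X$ be a closed subset containing $X\setminus X_0$, and let $d_0$ be an integer. There is a smooth variety $Z$ with a finite flat morphism $p\colon Z\to\X$ of degree $d\geq d_0$ with the following properties, where $\Delta\subseteq X$ is the closed set of points with non-reduced fibre.
\begin{enumerate}
\item We have $x\notin\Delta$ and $\dim(\Delta\cap T)\leq n-2$.
\item The set $\Delta$ is a non-empty divisor. Outside a closed subset of dimension at most $n-2$, each fibre over $\Delta$ has exactly one non-reduced point, and this point has length two.
\item The Galois closure $K$ of $\C(Z)/\C(X)$ has group $S_d$.
\item Outside a closed subset of $X$ of dimension at most $n-9$, each fibre has embedding dimension at most two at all of its points.
\end{enumerate}
\end{prop}

The proof is a sequence of dimension counts, and is given in Section \ref{S:generic}.

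Given such a cover, let $\B$ be the integral closure of $\cO_\X$ in $K$. It contains $p_*\cO_Z$, so $\Spec\B$ is finite over $Z$ and is therefore a scheme. Thus $\Spec\B$ is a normal Galois cover of $\X$ with group $S_d$. Over $X\setminus\Delta$, it is the $S_d$-torsor of orderings of the fibres of $p$. We show in Section \ref{S:normal} that this cover satisfies Theorem \ref{T:normal}.

That argument does not extend to higher dimensions: fibres of embedding dimension three appear, and the analogue of Theorem \ref{T:haiman} for $\bA^3$ is false \cite{Er}. Instead, we pass to a subalgebra.

\begin{prop}\label{P:order}
If $d_0$ is large enough, depending only on $\X$, then $\B$ contains an $S_d$-stable $\cO_\X$-subalgebra $\A$ which is locally free and equals $\B$ over a neighbourhood of $x$.
\end{prop}

The inclusion $\A\subseteq\B$ identifies points of $\Spec\B$ away from $x$, so the stabilizers of $\X$ may reappear in $\Spec\A$. This is why several covers are needed. We prove Proposition \ref{P:order} and deduce Theorem \ref{T:main} in Section \ref{S:flat}.

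\section{Orbifold Sheaves as Equivariant Sheaves}\label{S:sheaves}

The purpose of a global cover is to turn coherent sheaves on an orbifold into equivariant sheaves with finite locally free resolutions; compare \cite[Proposition 2.1]{Mu}. This part of the theory does not use normality. So Theorem \ref{T:main} makes it available for every quasi-projective orbifold.

\begin{prop}
Let $q\colon U\to\X$ be a flat Galois cover with group $\Gamma$. Then $q^*$ is an exact and fully faithful functor from coherent sheaves on $\X$ to $\Gamma$-equivariant coherent sheaves on $U$. Each sheaf in its image has a resolution of length at most $n$ by $\Gamma$-equivariant vector bundles.
\end{prop}

\begin{proof}
Exactness is the flatness of $q$. The right adjoint of $q^*$ is $(q_*-)^\Gamma$, and
$$(q_*q^*F)^\Gamma=F\otimes\A^\Gamma=F,$$
so $q^*$ is fully faithful. Since $\X$ is smooth and $q$ is flat, $q^*F$ locally has projective dimension at most $n$. Since $U$ is quasi-projective and $\Gamma$ is finite, every equivariant coherent sheaf on $U$ is a quotient of an equivariant vector bundle. Resolving $q^*F$ in this way, the $n$-th syzygy is locally free.
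\end{proof}

\section{Proofs I: General Covers}\label{S:generic}

\begin{proof}[Proof of Proposition \ref{P:generic}]
We first recall the construction of \cite{KV}. Let
$$E=(T_\X\oplus\cO_\X)^{\oplus(n+1)},$$
and let $\bP(E)\to\X$ be the bundle of lines in $E$. Write $m$ for its relative dimension. A non-trivial element of $G_y$ acts non-trivially on $T_\X|_y$ and trivially on $\cO_\X|_y$. So each of its eigenspaces in $E|_y$ has codimension at least $n+1$. Hence the locus in $\bP(E)$ with non-trivial stabilizer has dimension at most $m-1$. Its complement $P^\circ$ is a smooth variety of dimension $n+m$.

The coarse space $P$ of $\bP(E)$ contains $P^\circ$ as an open subset. It is proper over $X$ and quasi-projective; see the proof of \cite[Theorem 2.1]{KV}. Fix an embedding $P\subseteq\bP^N$ and an integer $e\geq\max(n,3,d_0)$. Let $B$ be the vector space of $m$-tuples of forms of degree $e$, and let $Z_b\subseteq P$ be the zero scheme of $b\in B$. We claim that $Z=Z_b$ works for general $b$.

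Vanishing on a given subvariety of positive dimension imposes at least $e+1>n$ conditions on a form of degree $e$. So for any closed subscheme of $P$, a general form vanishes on no positive dimensional component of any of its fibres over $X$. Applying this $m$ times shows that $Z$ is finite over $X$. Moreover $Z$ misses $P\setminus P^\circ$, which has dimension less than $m$. By Bertini's theorem, $Z$ is smooth of pure dimension $n$. Thus $Z$ is a closed substack of $\bP(E)$, and $p\colon Z\to\X$ is finite. It is flat, since its source and target are smooth of the same dimension. By B\'ezout's theorem its degree $d$ is at least $e^m\geq d_0$.

Now we examine the fibres. At a point $z\in Z$, the embedding dimension of the fibre is the corank of the $m\times m$ matrix of derivatives of $b$ along the fibre of $\bP(E)$. Since $e\geq3$, we can prescribe arbitrarily the $2$-jet of $b$ at one point of $P^\circ$, or its $1$-jets at two distinct points. So we have the following codimensions in $B$.
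\begin{itemize}
\item[(a)] For fixed $z\in P^\circ$, the condition that $b(z)=0$ with corank at least $c$ has codimension $m+c^2$.
\item[(b)] For fixed $z\in P^\circ$, the condition that $b(z)=0$ with corank one, and that the fibre has length at least three at $z$, has codimension $m+2$. The extra equation says that the second derivative along the kernel vanishes in the cokernel.
\item[(c)] For fixed distinct points $z,z'$ over the same point of $X_0$, the condition that both are non-reduced points of the fibre has codimension $2m+2$.
\end{itemize}
If a condition of codimension $r$ is imposed at each point of a variety of dimension $s$, then a general $b$ satisfies it on a set of dimension at most $s-r$.

The parts of $P^\circ$ over $x$ and over $T$ have dimensions $m$ and at most $n+m-1$. So (a) with $c=1$ gives (1). Applying (a) with $c=3$ to all of $P^\circ$ gives (4). The pairs in (c) form a variety of dimension $n+2m$. So (a) with $c=2$, together with (b), (c) and (1), gives the second sentence of (2).

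The non-reduced points of the fibres form the zero locus in $Z$ of a determinant, and by (a) this locus has dimension at most $n-1$. So $\Delta$ is a divisor, and we must show that it is non-empty. Fix $z\in P^\circ$ over $X_0$, with local coordinates $y_1,\dots,y_n$ on the base and $t_1,\dots,t_m$ on the fibre. Choose $b_0\in B$ whose $2$-jet at $z$ is
$$(t_1,\dots,t_{m-1},\,t_m^2-y_1).$$
Let $R\subseteq P^\circ\times B$ be the locus where $b$ and the determinant both vanish. Every component of $R$ has dimension at least $\dim B+n-1$, while the fibre of $R$ over $b_0$ has dimension $n-1$ at $z$. So $R$ dominates $B$, which completes the proof of (2).

It remains to prove (3). The schemes $Z_b$ fit together into a family over $X_0\times B$, which is finite \'etale of degree $d$ over a dense open set $\Omega$. The triples $(z,z',b)$, with $z\neq z'$ over the same point of $X_0$ and $b(z)=b(z')=0$, form a vector bundle over an irreducible variety. So the monodromy group $M\subseteq S_d$ over $\Omega$ is doubly transitive.

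Over a dense open subset of $B$, the map $\Omega\to B$ is a topological fibre bundle with connected fibres \cite[Corollaire 5.1]{Ve}. By its homotopy exact sequence, the monodromy group of a general $Z_b$ is a normal subgroup of $M$. By (2), this subgroup contains a transposition. Since $M$ is doubly transitive, it contains all transpositions, and so it is $S_d$. In particular $Z$ is irreducible, and (3) holds.
\end{proof}

\section{Proofs II: Proof of Theorem \ref{T:normal}}\label{S:normal}

Take a cover $p\colon Z\to\X$ as in Proposition \ref{P:generic}, and let $U=\Spec\B$ be the associated normal Galois cover. We show that $U$ is flat and Gorenstein over every point $y$ outside the closed set in part (4) of that proposition.

Choose an \'etale morphism $V\to\X$ from an affine variety, and a point $v\in V$ over $y$. Put $Z_V=Z\times_\X V$. The coordinate ring of the fibre over $v$ is a product of local algebras, each generated by two elements. By adding distinct constants to the generators in the different factors, we see that the whole ring is generated by two elements. Lift these to functions on $Z_V$. By Nakayama's lemma, after shrinking $V$ they define a closed embedding $Z_V\subseteq V\times\bA^2$.

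Since $Z_V$ is flat over $V$, this embedding gives a morphism $V\to\Hilb^d$. Define
$$W=V\times_{\Hilb^d}I_d\ \subseteq\ V\times(\bA^2)^d.$$
By Theorem \ref{T:haiman}, $W$ is finite and flat over $V$ with Gorenstein fibres. So $W$ is Gorenstein. Over the \'etale locus of $Z_V\to V$, it is the torsor of orderings. Since $W$ is flat over $V$, it is reduced, and it is the closure of this torsor.

We claim that $W$ is normal. By Serre's criterion, it suffices to show that it is smooth over the complement of a closed subset of codimension two in $V$. By Proposition \ref{P:generic}(2), we need only consider a fibre with a single double point. Analytically near such a fibre, $Z_V$ is the disjoint union of $d-2$ copies of $V$ and a double cover $Z'=\{t^2=\delta\}$. Note that $Z'$ is smooth, because $Z$ is.

A component of the torsor of orderings is specified by the positions of the $d-2$ unramified sheets. The remaining two positions are filled by $t$ and $-t$, so the closure of the component is isomorphic to $Z'$. These closures are disjoint. Hence $W$ is locally a disjoint union of $d!/2$ copies of $Z'$, and the claim follows.

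Thus $W$ is the normalization of $V$ in the torsor of orderings. Normalization commutes with \'etale base change, so $W\cong U\times_\X V$. Therefore $U$ is flat and Gorenstein over $y$. \qed

\section{Proofs III: Proof of Theorem \ref{T:main}}\label{S:flat}

To prove Proposition \ref{P:order}, we will replace each isotypic component of $\B$ by a vector bundle with the same fibre at $x$. The rank of this bundle is prescribed, so we cannot simply take a large direct sum. The first subsection supplies the bundles that we need.

\subsection{Bundles with Prescribed Fibres}

We begin with two facts about $S_d$. The first is classical (see \cite{Bo}), and we include the short proof.

\begin{lem}\label{L:schur}
In the representation ring of $S_d$, each $S^\lambda$ is an integer combination of Schur functors applied to the permutation representation $\C^d$.
\end{lem}

\begin{proof}
Write $\lambda=(d-k,\mu)$, where $\mu$ is a partition of $k$, and use induction on $k$. The Schur functor attached to $\mu$ is $\Hom_{S_k}(S^\mu,(\C^d)^{\otimes k})$. The basic tensors with $k$ distinct indices contribute
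$$\Ind_{S_k\times S_{d-k}}^{S_d}(S^\mu\otimes1).$$
By Pieri's rule this contains $S^\lambda$ once, and its other constituents have first row longer than $d-k$. The basic tensors with exactly $j<k$ distinct indices span copies of $\C[S_d/S_{d-j}]$, whose constituents have first row of length at least $d-j$. So all constituents other than $S^\lambda$ are covered by the induction hypothesis.
\end{proof}

\begin{lem}\label{L:mult}
Fix integers $g$ and $n$. For all large $d$, the following holds. If $G\subseteq S_d$ has order at most $g$ and acts freely on the $d$ letters, and if $\dim S^\lambda>1$, then every irreducible representation of $G$ occurs at least $n$ times in $S^\lambda$.
\end{lem}

\begin{proof}
A non-trivial $\sigma\in G$ is a product of disjoint cycles of the same length $k$, where $2\leq k\leq g$. By Stirling's formula, the coefficient in Theorem \ref{T:FL} is at most $Cd^{(1-1/k)/2}$, with $C$ depending only on $g$. The character $\chi$ of $S^\lambda$ has $\chi(1)\geq d-1$, so
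$$\frac{|\chi(\sigma)|}{\chi(1)}\leq C\left(\frac{\sqrt d}{d-1}\right)^{1-1/k}.$$
For large $d$ this is at most $1/(2g)$. The multiplicity of an irreducible representation $\tau$ of $G$ is then at least
$$\frac{\dim\tau}{|G|}\Big(\chi(1)-\sum_{\sigma\neq1}|\chi(\sigma)|\Big)\geq\frac{d-1}{2g},$$
which is at least $n$ for large $d$.
\end{proof}

Now let $p\colon Z\to\X$ be a finite flat cover of degree $d$ by a scheme. Since $Z$ has no isotropy, $G_y$ acts freely on the fibre $Z_y$ for every point $y$. The torsor $Z_y\to Z_y/G_y$ is trivial, because its base is Artinian with algebraically closed residue fields. Hence the fibre at $y$ of the vector bundle $p_*\cO_Z$ is a multiple of the regular representation. In other words, it is the permutation representation $\C^d$ for a free action of $G_y$ on $d$ letters. This action gives an embedding $G_y\subseteq S_d$, unique up to conjugacy, and we use it to regard $S^\lambda$ as a representation of $G_y$.

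\begin{lem}\label{L:bundles}
If $d$ is large enough, depending only on $\X$, then for each partition $\lambda$ of $d$ there is a vector bundle $E_\lambda$ on $\X$ with $E_\lambda|_y\cong S^\lambda$ for every point $y$.
\end{lem}

\begin{proof}
For the trivial and sign representations, take $\cO_\X$ and $\det p_*\cO_Z$. So assume that $\dim S^\lambda>1$. By Lemma \ref{L:schur}, there are vector bundles $F^+$ and $F^-$, each a direct sum of Schur functors of $p_*\cO_Z$, such that
$$F^+|_y\cong F^-|_y\oplus S^\lambda\qquad\text{for every }y.$$
By Lemma \ref{L:sections}, for large $k$ there is a finite dimensional space $H$ of homomorphisms $F^-\otimes L^{-k}\to F^+$ which maps onto $\Hom_{G_y}(F^-|_y,F^+|_y)$ for every $y$.

By Schur's lemma, this last space is a direct sum of matrix spaces $\Hom(\C^a,\C^b)$, one for each irreducible representation of $G_y$. Apply Lemma \ref{L:mult}, with $g$ the largest order of a stabilizer of $\X$. It gives $b-a\geq n$ in every summand. When $a>0$, the non-injective matrices have codimension $b-a+1\geq n+1$.

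So the pairs $(y,s)\in X\times H$ for which $s$ is not injective on the fibre at $y$ form a closed set of dimension less than $\dim H$. Therefore a general $s\in H$ is injective on every fibre. Its cokernel is the required bundle $E_\lambda$.
\end{proof}

\subsection{Locally Free Subalgebras}

\begin{proof}[Proof of Proposition \ref{P:order}]
Choose $d_0$ so that Lemma \ref{L:bundles} applies. Decompose $\B$ under the action of $S_d$:
$$\B=\cO_\X\oplus\N,\qquad\N=\bigoplus_{\lambda\neq(d)}\B_\lambda\otimes S^\lambda.$$
Near $x$, the algebra $\B$ is that of the torsor of orderings. So each $\B_\lambda$ is locally free near $x$. Moreover $\B|_x\cong\C[S_d]$, where $G_x$ and $S_d$ act by multiplication on opposite sides. It follows that
$$\B_\lambda|_x\cong S^\lambda\cong E_\lambda|_x$$
as representations of $G_x$.

By Lemma \ref{L:sections}, for large $k$ this isomorphism of fibres lifts to a homomorphism $E_\lambda\otimes L^{-k}\to\B_\lambda$. The lift is an isomorphism near $x$, and hence it is injective everywhere. Adding these maps gives an $S_d$-stable locally free subsheaf
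$$M=\bigoplus_{\lambda\neq(d)}(E_\lambda\otimes L^{-k})\otimes S^\lambda\ \subseteq\ \N,$$
which equals $\N$ near $x$.

Choose a section of a power of $L$ which vanishes on the support of $\N/M$ but not at $x$. A sufficiently high power of it defines an invertible ideal $J\subseteq\cO_\X$, trivial near $x$, such that $J\N\subseteq M$. Define
$$\A=\cO_\X\oplus JM.$$
This sheaf is locally free and $S_d$-stable, and it equals $\B$ near $x$. It is a subalgebra, because
$$(JM)(JM)\subseteq J^2\B=J^2\oplus J^2\N\subseteq\cO_\X\oplus JM. \qedhere$$
\end{proof}

\subsection{Removing the Isotropy}

\begin{prop}\label{P:flat}
Every quasi-projective orbifold has a flat Galois cover.
\end{prop}

\begin{proof}
We construct covers $Z_i\to\X$ inductively. Let $d_i$, $\Delta_i$, $K_i$ and $\B_i$ be the associated data, and let $\A_i\subseteq\B_i$ be the subalgebra given by Proposition \ref{P:order}. Let $X_i\subseteq X$ be the open set over which $\A_i=\B_i$. If $X_1,\dots,X_{i-1}$ do not cover $X$, we obtain $Z_i$ from Proposition \ref{P:generic}, taking $x$ outside their union and
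$$T=(X\setminus X_0)\cup\Delta_1\cup\dots\cup\Delta_{i-1}.$$
Since $X$ is Noetherian, this process stops, and $X=X_1\cup\dots\cup X_r$ for some $r$. Define
$$\A=\A_1\otimes\dots\otimes\A_r,\qquad\Gamma=S_{d_1}\times\dots\times S_{d_r}.$$
Then $\A$ is locally free and $\A^\Gamma=\cO_\X$. Over $X_i$, the stack $U=\Spec\A$ is finite over the scheme $\Spec\B_i$. Hence $U$ is a scheme.

It remains to show that $U$ is integral. Since $\A$ is locally free, it suffices to show that its generic fibre $K_1\otimes_{\C(X)}\dots\otimes_{\C(X)}K_r$ is a field. For this we need each intersection
$$K_i\cap(K_1\cdots K_{i-1})$$
to equal $\C(X)$. This intersection is the fixed field of a normal subgroup of $S_{d_i}$. Let $D$ be a component of $\Delta_i$. By Proposition \ref{P:generic}(1), $D$ is not contained in the set $T$ used to construct $Z_i$. So $K_1,\dots,K_{i-1}$ are unramified along $D$. By Proposition \ref{P:generic}(2), the inertia group of $K_i$ along $D$ is generated by a transposition. Our normal subgroup must contain this transposition, and so it is all of $S_{d_i}$.

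Thus the generic fibre of $\A$ is a Galois extension of $\C(X)$ with group $\Gamma$, and $U$ is a flat Galois cover.
\end{proof}

\subsection{Making the Cover Gorenstein}

Finally, we adjoin the dualizing module to $\A$. This is a version of the familiar fact that the trivial extension of a Cohen--Macaulay ring by its canonical module is Gorenstein \cite{Re}. As in \cite{BDS}, we deform the multiplication so that the result is a domain.

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\Spec\A$ be a flat Galois cover with group $\Gamma$ and function field $K$, as given by Proposition \ref{P:flat}. The dual bundle $\omega=\A^\vee$ is a $\Gamma$-equivariant $\A$-module. The trace form gives an equivariant $\A$-linear map $\A\to\omega$, which is an isomorphism where $\A$ is \'etale.

Choose a non-zero section $f$ of a power $L^a$, such that $\A$ is \'etale where $f\neq0$. After replacing $f$ by a power, $f$ times the inverse of the trace map extends to an equivariant $\A$-linear map
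$$\varphi\colon\omega\to\A\otimes L^a.$$
Choose also a section $s$ of $L^2$ which vanishes to order exactly one at some point of $X_0$ where $f\neq0$. Define
$$\A'=\A\oplus(\omega\otimes L^{-a-1}),$$
with multiplication given on local sections by
$$(\alpha,u)(\alpha',u')=\big(\alpha\alpha'+s\,\varphi(u)\varphi(u'),\ \alpha u'+\alpha'u\big).$$

After trivializing $L$ at the generic point, the generic fibre of $\A'$ is $K[t]/(t^2-s)$. Since $\A'$ is locally free, this shows that the multiplication is associative. The section $s$ has a simple zero along a divisor over which $K$ is unramified, so $s$ is not a square in $K$. Hence the generic fibre is a field. The stack $U'=\Spec\A'$ is finite over the scheme $\Spec\A$, so it is a variety. The group $\Gamma\times\{\pm1\}$ acts faithfully on $\A'$, with $-1$ negating the second summand, and the invariants are $\cO_\X$. So $U'$ is a flat Galois cover.

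Define $\theta\colon\A'\to L^{-a-1}$ by $\theta(\alpha,u)=u(1)$. Then
$$\theta\big((\alpha,u)(\alpha',u')\big)=u'(\alpha)+u(\alpha'),$$
which is a perfect pairing on $\A'$. So every fibre of $\A'$ is isomorphic to its dual as a module over itself, and hence is Gorenstein. Since $U'$ is flat over the smooth stack $\X$, we conclude that $U'$ is Gorenstein.
\end{proof}

\end{document}
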